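\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\bm x}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{co\text{-}rank}}

\begin{document}

\title{Co-ranks of Rudin's Quotient Modules beyond Blaschke Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The co-rank of a Rudin's quotient module of $H^2(\D^n)$ is known for sequences of Blaschke products which have a least common multiple or are monotone. We compute it for all sequences of Blaschke products, and then admit singular factors. For sequences with a common multiple, and with atomic singular measures in two of the variables, we obtain an exact formula. It depends on the lengths of the edges of a planar region, and not only on its corners. For finite families and monotone sequences we show that counting corners remains correct for a large class of non-atomic measures.
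\end{abstract}

\maketitle

\section*{Notation}

\begin{list}{}{}
\item $\N$, $\R_+$ \quad The non-negative integers and the non-negative reals.
\item $n$ \quad The number of variables, $n\ge2$.
\item $\D$, $\T$ \quad The open unit disc and the unit circle.
\item $M_u$ \quad Multiplication by $u$.
\item $\Q_\vp$ \quad $H^2(\D)\ominus\vp H^2(\D)$, for an inner function $\vp$.
\item $\bigvee$ \quad Closed linear span.
\end{list}

Inner functions which differ by a constant factor are identified.

\section{Introduction}

We study the number of vectors needed to generate a backward shift invariant subspace of $H^2(\D^n)$. A closed subspace $\Q$ invariant under $M_{z_1}^*,\dots,M_{z_n}^*$ is a \emph{quotient module}. A subset of $\Q$ is \emph{star-generating} if no smaller quotient module contains it. The least cardinality of such a set is the \emph{co-rank} of $\Q$.

In one variable the co-rank never exceeds one. Rudin's submodule of $H^2(\D^2)$ of infinite rank \cite{R} showed that several variables behave differently, and it led to the following class. Given sequences $\Phi_i=\{\vp_{i,k}\}_{k\in\Z}$ of inner functions, $i=1,\dots,n$, the associated \emph{Rudin's quotient module} is
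\[
\Q_{\bm\Phi}=\bigvee_{k}\Q_{\vp_{1,k}}\otimes\cdots\otimes\Q_{\vp_{n,k}}.
\]
We call the terms of this span \emph{boxes}. We call $\bm\Phi$ \emph{monotone} if some $\Phi_i$ increase and the others decrease under divisibility, both kinds occur, and no $\Phi_i$ has a non-constant common inner factor.

Izuchi, Izuchi and Izuchi \cite{I1} studied monotone sequences of Blaschke products for $n=2$. Chattopadhyay, Das and Sarkar \cite[Theorems 5.1 and 5.2]{CDS} computed the co-rank for every $n$, for Blaschke products such that either each $\Phi_i$ has a least common multiple or $\bm\Phi$ is monotone. At a point of $\D^n$ each box gives a vector of orders of zeros. Call the maximal ones among the vectors with positive entries the \emph{corners}. The co-rank is then the supremum, over all points, of the number of corners. Further two-variable results are in \cite{I2,I3}; as far as we know, they do not give a formula when both sequences have singular factors. For ranks of related submodules see \cite{DS,CDS2,CSS}.

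We extend the formula of \cite{CDS} in three directions.

(1) \emph{All sequences of Blaschke products.} Without a common multiple the count of corners can be wrong. Theorem \ref{A} gives a formula which needs no hypothesis on the sequences.

(2) \emph{Atomic singular factors.} This is our main result, Theorem \ref{B}. For sequences with a common multiple, the co-rank is the supremum of the ranks of certain translation semigroups. We compute these ranks whenever at most two variables carry singular factors, and so in all cases when $n=2$. The answer is a geometric invariant $\kappa$ of a planar region. A region with infinitely many corners can give co-rank one, and lengthening one edge can raise the co-rank from one to two.

(3) \emph{Non-atomic singular factors.} For finite families and monotone sequences, Theorem \ref{C} shows that the count of corners is still correct. One variable may carry arbitrary inner functions, while the singular measures in the others live on countably many Beurling--Carleson sets. Star-cyclicity is characterized with no restriction on the inner functions.

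These results fall short of a formula for all sequences of inner functions; Section 6 lists what remains open.

Several tools are borrowed. The localization in Lemma \ref{loc} is the argument of \cite[Theorem 5.1]{CDS}. Lemma \ref{baire} is Birkhoff's transitivity argument. Determinants and outer multipliers are standard in the multiplicity theory of $C_0$ contractions \cite{Be}, and convolution determinants are used for sums of Volterra operators in \cite{DM}. The sliding argument of Proposition \ref{poly} is modelled on proofs of support theorems of Holmgren type.

Section 2 collects general lemmas, and Section 3 treats Blaschke products. In Section 4 we find the ranks of planar translation semigroups. Section 5 contains the co-rank formulas with singular factors, and Section 6 gives examples.

\section{Preliminaries and preparatory results}

A \emph{module} is a separable Fr\'echet space $\E$ with a commutative unital algebra $\mathcal A$ of continuous operators. For $F\in\E^r$, let $[F]$ be the smallest closed invariant subspace containing the entries of $F$. The least $r$ for which some $F$ has $[F]=\E$ is $\rank\E$. Thus the co-rank is the rank with respect to the backward shifts. A continuous module map with dense range does not increase the rank.

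A property is \emph{generic} if it holds on a comeagre set. By the open mapping theorem, generic properties pull back under continuous linear surjections.

\begin{Lemma}\label{baire}
Suppose that for all non-empty open sets $\mathcal U\subseteq\E^r$ and $\mathcal V\subseteq\E$ there is $F\in\mathcal U$ such that $[F]$ meets $\mathcal V$. Then a generic $F\in\E^r$ generates $\E$.
\end{Lemma}

\begin{proof}
The tuples $F$ with $\sum a_jF_j\in\mathcal V$ for some $a_j\in\mathcal A$ form a dense open set. Let $\mathcal V$ run through a countable base.
\end{proof}

A $k$-linear form $B$ on $\E$ is \emph{balanced} if, for each $a\in\mathcal A$, the value $B(f_1,\dots,af_i,\dots,f_k)$ is independent of $i$.

\begin{Lemma}\label{form}
If $\E$ has a non-zero continuous balanced alternating $k$-linear form $B$, then $\rank\E\ge k$.
\end{Lemma}

\begin{proof}
Suppose $f_i=f_j$ with $i\ne j$. Exchanging $a_i$ and $a_j$ both preserves $B(a_1f_1,\dots,a_kf_k)$ and changes its sign, so this number is zero. Hence $B$ vanishes on $[F]^k$ if $F$ has fewer than $k$ entries.
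\end{proof}

The \emph{divisor} $\nu_\vp$ of an inner function $\vp$ is the measure on $\overline\D$ given by the counting measure of its zeros plus its singular measure. For a Borel set $X$, let $\vp^X$ be the factor with divisor $\nu_\vp|_X$. We use the following standard facts (see \cite{Be} and \cite[Section 2]{CDS}). Each $\Q_\vp$, and hence each box, has a single star-generator. Moreover
\begin{equation}\label{gcd}
\overline{M_\psi^*\Q_\vp}=\Q_{\vp/\gcd(\vp,\psi)},\qquad
\bigvee_j\Q_{\vp_j}=\Q_{\operatorname{lcm}\vp_j}
\end{equation}
whenever the least common multiple exists. Every quotient module is invariant under $M_u^*$ for $u\in H^\infty(\D^n)$.

\begin{Lemma}\label{loc}
Suppose that each $\Phi_i$ has a common inner multiple $\vp_i$. Let $\mathcal P_i$ be a countable family of disjoint Borel sets whose union carries every $\nu_{\vp_{i,k}}$. For $X=(X_1,\dots,X_n)\in\prod\mathcal P_i$, let $\Q_X$ be the Rudin's quotient module of the functions $\vp_{i,k}^{X_i}$. Then
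\[
\corank\Q_{\bm\Phi}=\sup_X\corank\Q_X .
\]
\end{Lemma}

\begin{proof}
By \eqref{gcd}, $\Q_{\bm\Phi}=\bigvee_X\Q_X$. Put $u_X=\prod_i(\vp_i/\vp_i^{X_i})(z_i)$. Again by \eqref{gcd}, $M_{u_X}^*$ annihilates $\Q_Y$ for $Y\ne X$ and maps $\Q_X$ densely into itself. This gives the inequality $\ge$.

Conversely, let $F_X$ be an $r$-tuple generating $\Q_X$, and put $F=\sum c_XF_X$ with $c_X>0$ so small that the series converges absolutely. Then $[F]$ contains $M_{u_X}^*F_X$, which generates $\Q_X$.
\end{proof}

A \emph{Beurling--Carleson set} is a closed null set in $\T$ whose complementary arcs satisfy $\sum|I|\log(1/|I|)<\infty$. Dyakonov and Khavinson \cite{DK} proved that $\Q_\theta$ contains a non-zero function which is $C^\infty$ on $\overline\D$ if and only if $\theta$ has a zero in $\D$ or its singular measure charges such a set. In this case we call $\theta$ \emph{admissible}.

\begin{Lemma}\label{sum}
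Let $\theta_1,\dots,\theta_n$ be non-constant inner functions and $\mathcal K=\bigotimes_i\Q_{\theta_i}$. Then $\rank\mathcal K^c\ge\min\{c,2\}$. If $\theta_2,\dots,\theta_n$ are admissible, then $\rank\mathcal K^c=c$.
\end{Lemma}

\begin{proof}
The conjugations $f\mapsto\theta_i\overline{zf}$ turn the backward shifts into the compressed forward shifts. So we may replace $\mathcal K$ by $H^2(\D^n)/\mathcal S$, where $\mathcal S=\bigvee_i\theta_i(z_i)H^2(\D^n)$.

The function $g=\bigotimes_i(1-\overline{\theta_i(0)}\theta_i)$ is bounded and orthogonal to $\mathcal S$, and $g(0)\ne0$. Lemma \ref{form}, applied to $\int_{\T^n}\det(f_1,f_2)\bar g$, gives $\rank\mathcal K^2\ge2$.

For the second claim, choose smooth $g_i\in\Q_{\theta_i}$ for $i\ge2$. After applying backward shifts, we may assume that $g_i(0)\ne0$. Put $g=g_2\otimes\cdots\otimes g_n$ and $\mathcal H=H^2(\D^{n-1})^c$. The Taylor coefficients of a product of $c$ functions from the unit ball of $H^2(\D^{n-1})$ have a fixed polynomial bound, and those of $g$ decay rapidly. Hence
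\[
B(f_1,\dots,f_c)=\langle\det(f_1,\dots,f_c),g\rangle
\]
extends from polynomials to a bounded form on $\mathcal H$. It vanishes if one argument is divisible by some $\theta_i$ with $i\ge2$. It is non-zero on the standard basis $e_1,\dots,e_c$ of $\C^c$.

Regard the elements of $H^2(\D^n)^c$ as $\mathcal H$-valued functions of $z_1$, and apply $B$ pointwise. If all arguments but one are bounded, the result lies in $H^2(\D)$ and depends continuously on the remaining argument.

Suppose that $F_1,\dots,F_{c-1}$ generate modulo $\mathcal S^c$. After multiplying by a bounded outer function of $z_1$, we may assume that they are bounded. The sums $\sum p_jF_j+\sum\theta_iq_i$, with polynomials $p_j$ and vector polynomials $q_i$, form a dense set of bounded functions. If all $c$ arguments belong to this set, expansion of the determinant shows that the value of $B$ lies in $\theta_1H^2(\D)$. Passing to the limit in one argument at a time, we find that the non-zero constant $B(e_1,\dots,e_c)$ lies in $\theta_1H^2(\D)$. This is impossible. The inequality $\rank\mathcal K^c\le c$ is clear.
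\end{proof}

\begin{Lemma}\label{chain}
Let $\bm\Phi$ be a finite family with $c$ distinct maximal non-zero boxes. Suppose there are non-constant inner functions $\theta_i$ such that, of any two distinct members of $\{1\}\cup\Phi_i$, one is a multiple of $\theta_i$ times the other. Then
\[
\min\{c,2\}\le\corank\Q_{\bm\Phi}\le c .
\]
The co-rank equals $c$ if $\theta_2,\dots,\theta_n$ are admissible.
\end{Lemma}

\begin{proof}
Number the maximal boxes $1,\dots,c$. They span $\Q_{\bm\Phi}$, which gives the upper bound. Put $u_k=\prod_i(\vp_{i,k}/\theta_i)(z_i)$. Then $M_{u_k}^*$ maps the $k$-th box densely into $\mathcal K$. It annihilates any other maximal box $k'$, because $\vp_{i,k'}$ divides $\vp_{i,k}/\theta_i$ for some $i$. So $f\mapsto(M_{u_k}^*f)_{k=1}^c$ maps $\Q_{\bm\Phi}$ densely into $\mathcal K^c$, and Lemma \ref{sum} applies.
\end{proof}

\section{Co-ranks of zero-based quotient modules}

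The following theorem covers $\Q_{\bm\Phi}$ for arbitrary sequences of Blaschke products.

\begin{Theorem}\label{A}
Let $\Q\ne\{0\}$ be a quotient module of $H^2(\D^n)$ which is spanned by finite dimensional quotient modules. Then
\[
\corank\Q=\max\Big\{1,\ \sup_{\bm\alpha\in\D^n}\dim\Big(\Q\ominus\bigvee_{i=1}^n(M_{z_i}^*-\bar\alpha_i)\Q\Big)\Big\}.
\]
\end{Theorem}

\begin{proof}
Let $r$ be the right hand side. On the quotient of $\Q$ by $\bigvee_i(M_{z_i}^*-\bar\alpha_i)\Q$ the shifts act as scalars, so $\corank\Q\ge r$. Assume that $r<\infty$.

Put $T_i=M_{z_i}^*|_\Q$, and let $\m_{\bm\alpha}$ be the ideal generated by the $T_i-\bar\alpha_i$. Let $R_{\bm\alpha}$ consist of the vectors in $\Q$ annihilated by a power of $\m_{\bm\alpha}$. The algebraic direct sum $R=\bigoplus R_{\bm\alpha}$ is dense in $\Q$.

The elements of $R_{\bm\alpha}$ are combinations of derivatives of the Szeg\H o kernel at $\bm\alpha$. So the algebraic dual of $R_{\bm\alpha}$ is a quotient of $\C[[y_1,\dots,y_n]]$, where $y_i$ acts as the transpose of $T_i-\bar\alpha_i$. This ring is Noetherian. Hence $\m_{\bm\alpha}^jR_{\bm\alpha}$ stabilizes at a subspace $D_{\bm\alpha}$ of finite codimension in $R_{\bm\alpha}$, and $\m_{\bm\alpha}D_{\bm\alpha}=D_{\bm\alpha}$. The maximal ideal is therefore not among the finitely many associated primes of the dual of $D_{\bm\alpha}$. It follows that
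\begin{equation}\label{div}
L(T-\bar{\bm\alpha})D_{\bm\alpha}=D_{\bm\alpha}
\end{equation}
for all linear forms $L$ outside finitely many proper subspaces.

Let $F\in R^r$ and $g\in R$. Choose a finite set $\Sigma$ such that $R_\Sigma=\bigoplus_{\bm\alpha\in\Sigma}R_{\bm\alpha}$ contains $g$ and the entries of $F$. Put
\[
R'=\bigoplus_{\bm\alpha\in\Sigma}D_{\bm\alpha}\oplus\bigoplus_{\bm\beta\notin\Sigma}R_{\bm\beta}.
\]
The module $\Q/\overline{R'}$ is finite dimensional, and $R_\Sigma$ maps onto it. By Nakayama's lemma and the Chinese remainder theorem it has $r$ generators. Its generating $r$-tuples then form a non-empty Zariski open set. After an arbitrarily small change of $F$ within $R_\Sigma^r$, we can thus write $g=\sum p_j(T)F_j+g'$ with $g'\in\overline{R'}$.

Take $g''\in R'$ close to $g'$. Choose $L$ which satisfies \eqref{div} on $\Sigma$ and separates the finitely many points $\bar{\bm\beta}$ occurring in $\Sigma$ or in $g''$. For large $j$, the operator $u=\prod_{\bm\alpha\in\Sigma}L(T-\bar{\bm\alpha})^j$ annihilates $F$, and $g''=uf$ for some $f\in R'$. Let $F^\ep=F+(\ep f,0,\dots,0)$. Then $[F^\ep]$ contains $\ep^{-1}uF^\ep_1=g''$. Hence it contains $\sum p_j(T)F_j^\ep+g''$, which is close to $g$ for small $\ep$. Lemma \ref{baire} completes the proof.
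\end{proof}

\section{Ranks of translation modules}

In this section $G=\R_+^2$. We use the coordinates $\tau=x_1-x_2$ and $\sigma=x_1+x_2$, in which $G=\{\sigma\ge|\tau|\}$. Write $x\le y$ if $y-x\in G$.

A \emph{skew set} is a non-empty bounded open set $U$ such that $x\le y\le z$ and $x,z\in U$ imply $y\in U$. The space $L^2(U)$ is a module over the algebra spanned by the operators
\[
S_tf=1_U\,f(\cdot+t)\qquad(t\in G).
\]
Since $U=(U+G)\cap(U-G)$, we have
\[
U=\{h_0(\tau)<\sigma<h(\tau)\},
\]
where $h_0$ and $h$ are the $1$-Lipschitz functions on $\R$ whose graphs bound $U+G$ and $U-G$. Put $O=\{\tau:h_0(\tau)<h(\tau)\}$ and $\bm h(\tau_1,\dots,\tau_k)=\sum_jh(\tau_j)$.

\begin{Definition}
A \emph{lock of order $k$} for $U$ is a non-empty relatively open subset $V$ of a hyperplane $\{\tau_1+\dots+\tau_k=c\}$ such that $\overline V$ lies in $\{\bm\tau\in O^k:\tau_1<\dots<\tau_k\}$, and the maximum of $\bm h$ on $\overline V$ is not attained on the relative boundary $\partial V$. We write $\kappa(U)$ for the supremum of the orders of locks.
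\end{Definition}

Each point of $O$ is a lock of order one. The aim of this section is the following result.

\begin{Theorem}\label{plane}
For every skew set $U$, $\rank L^2(U)=\kappa(U)$.
\end{Theorem}

We begin with the lower bound.

\begin{Proposition}\label{lower}
If $U$ has a lock $V$ of order $k$, then $\rank L^2(U)\ge k$.
\end{Proposition}

\begin{proof}
Let $M=\max_{\overline V}\bm h$, let $\bm1=(1,\dots,1)$, and put $W=V+(-\ep,\ep)\bm1$. Choose $\ep$ so small that $\bm h<M-\ep$ on $\partial V+[-\ep,\ep]\bm1$, and that $h(\tau_j)-h_0(\tau_j)>(k+1)\ep$ for all $\bm\tau\in W$ and all $j$. With $P=U-G$, define the non-empty open set
\[
C=\Big\{(\tau_j,\sigma_j)_{j=1}^k\in P^k:\ \bm\tau\in W,\ \sum_j\sigma_j>M-\ep\Big\}.
\]
On $C$ the positive numbers $h(\tau_j)-\sigma_j$ have sum less than $(k+1)\ep$. Hence $C\subseteq U^k$.

For $y\in P^k$ and $t\in G$, let $y^{(i)}$ be obtained by subtracting $t$ from the $i$-th point of $y$. The segment from $y^{(i)}$ to $y^{(j)}$ lies in $P^k$, and the sum of the $k$ points is constant on it. If $y^{(i)}\in C$, then $\bm h>M-\ep$ along the segment, so $\bm\tau$ cannot leave $W$. Thus $y^{(j)}\in C$.

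The form $B_0(f_1,\dots,f_k)=\int_Cf_1\otimes\cdots\otimes f_k$ is therefore balanced, because
\[
B_0(f_1,\dots,S_tf_i,\dots,f_k)=\int_{U^k}1_C(y^{(i)})\prod_jf_j(y_j)\,dy
\]
is independent of $i$. The images of $C$ under permutations are disjoint, so the antisymmetrization of $B_0$ is non-zero. Apply Lemma \ref{form}.
\end{proof}

For the upper bound we also need unbounded regions. A \emph{down-set} is an open set $P\ne\emptyset$ with $P-G=P$, contained in a half-plane $\{\sigma<\lambda\tau+c\}$ with $|\lambda|<1$. Let $\cL(P)$ be the Fr\'echet space of functions in $L^2_{\rm loc}(\R^2)$ which vanish off $P$. It is a module under $S_tf=f(\cdot+t)$.

A subset $N$ of a skew set or down-set $P$ is an \emph{upper part} if $(N+G)\cap P\subseteq N$. Restriction to a bounded open upper part $N$ is a module map onto $L^2(N)$.

\begin{Lemma}\label{approx}
Let $\E$ be a finite direct sum of modules $L^2(U)$ and $\cL(P)$. Suppose that every finite subset of $\E$ can be approximated arbitrarily well by elements of a single subspace $[F]$ with $F\in\E^r$. Then a generic $r$-tuple generates $\E$.
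\end{Lemma}

\begin{proof}
The $L^2$ norms over the sets $x+G$ give a directed family of seminorms $p$ defining the topology. Each $\ker p$ is invariant, and modulo $\ker p$ each $S_t$ with $t\ne0$ is nilpotent.

Fix $F_0\in\E^r$, $g\in\E$ and $p$. Choose $F$, a square matrix $W$ and a row $w$ over $\mathcal A$ such that $WF$ is $p$-close to $F_0$ and $wF$ is $p$-close to $g$. After adding a small multiple of the identity, we may assume that $W$ has an inverse $W'$ over $\mathcal A$ modulo $\ker p$. Then $wW'(WF)\in[WF]$ is $p$-close to $g$. Apply Lemma \ref{baire}.
\end{proof}

The next lemma is the key step. Adding segments to $r$ regions needs no new generator, and the segments can absorb any number of flat pieces shorter than their total length.

\begin{Lemma}\label{absorb}
Let $|\lambda|<1$, $\ell=\sigma-\lambda\tau$, $\Pi=\{\ell<0\}$ and $v=(1,\lambda)$. Let $P_1,\dots,P_r$ be down-sets, each contained in a translate of $-G$, with $\rank\cL(P_i)=1$. Let $I_i=[0,l_i]v$, where $l_i\ge0$. Let $N_1,\dots,N_m$ be bounded open upper parts of $\Pi$, each lying over an interval of the $\tau$-axis of length less than $\sum l_i$. Then
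\[
\rank\Big(\bigoplus_{i=1}^r\cL(P_i+I_i)\oplus\bigoplus_{j=1}^mL^2(N_j)\Big)\le r .
\]
\end{Lemma}

\begin{proof}
A summand with $l_i=0$ can be given its own generator, so assume that all $l_i>0$. Translate $P_i$ so that $\sup_{P_i}\ell=0$, and let $f_i$ generate $\cL(P_i)$. Choose pairwise disjoint real progressions $\Lambda_i=\alpha_i+(2\pi/l_i)\Z$. For $\omega\in\Lambda_i$ and $f\in\cL(P_i)$, put
\[
A_\omega f=\int_0^{l_i}e^{\mathrm i\omega s}f(\cdot-sv)\,ds,\qquad
B_\omega f=\int_\R e^{\mathrm i\omega s}f(\cdot-sv)\,ds .
\]
The sets $P_i\cap\{\ell>-R\}$ are bounded. So $A_\omega$ and $B_\omega$ are continuous module maps into $\cL(P_i+I_i)$ and $\cL(\Pi)$.

\emph{Step 1.} Let $\Lambda'\subset\Lambda_i$ be finite, and choose arbitrary $c_\omega\in\C^m$ for $\omega\in\Lambda'$. We claim that there is $F_i\in\cL(P_i+I_i)\oplus\cL(\Pi)^m$ such that
\begin{equation}\label{graph}
(A_\omega f,\ c_\omega B_\omega f)\in[F_i]\qquad(\omega\in\Lambda',\ f\in\cL(P_i)).
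\end{equation}

Let $D$ be the distributional derivative in the direction $v$. If $Dg\in L^2_{\rm loc}$, then $Dg\in[g]$. Indeed,
\[
\int\rho(t)S_tDg\,dt=-\int(D\rho)(t)S_tg\,dt\in[g]
\]
for test functions $\rho$ supported in $G$, and we may let $\rho$ run through an approximate identity.

Put $g_\omega=(A_\omega f_i,c_\omega B_\omega f_i)$. Integration by parts gives
\[
Dg_\omega=\mathrm i\omega g_\omega+\big(f_i-e^{\mathrm i\alpha_il_i}f_i(\cdot-l_iv),\,0\big),
\]
and the last term does not depend on $\omega$. Let $a_\omega=\prod_{\omega'\in\Lambda'\setminus\{\omega\}}(\omega-\omega')^{-1}$ and $F_i=\sum a_\omega g_\omega$. Since $\sum a_\omega\omega^j=0$ for $j\le\#\Lambda'-2$, we get
\[
D^jF_i=\sum_{\omega\in\Lambda'}a_\omega(\mathrm i\omega)^jg_\omega\qquad(0\le j\le\#\Lambda'-1).
\]
The Vandermonde matrix is invertible, so each $g_\omega$ lies in $[F_i]$. As $f_i$ is a generator, \eqref{graph} follows.

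\emph{Step 2.} Regard $F_1,\dots,F_r$ as elements of the module in the statement, by restricting the last $m$ components. Consider two kinds of vectors:
\begin{itemize}
\item[(a)] $A_\omega f$ in the summand $\cL(P_i+I_i)$, with $\omega\in\Lambda_i$ and $f\in\cL(P_i)$;
\item[(b)] $p(\tau)\beta(\ell)$ in a summand $L^2(N_j)$, with $p$ a polynomial and $\beta\in C_c(-\infty,0)$.
\end{itemize}
The exponentials with frequencies in $\Lambda_i$ form a basis of $L^2(0,l_i)$. So the closed span of the vectors (a) contains all $f(\cdot-sv)$ with $0\le s\le l_i$. Hence the two kinds together span a dense subspace. By Lemma \ref{approx}, it suffices to approximate finitely many of them at once.

The vectors (a) are obtained from \eqref{graph} by taking $c_\omega=0$ for the finitely many frequencies involved.

Now take a vector (b). The set $\Lambda=\bigcup\Lambda_i$ has $R\sum l_i/\pi+O(1)$ points in $[-R,R]$. By Jensen's formula, the exponentials with frequencies in $\Lambda$ are complete in $L^2$ of any interval of length less than $\sum l_i$, even after finitely many are removed. So we can approximate $p$, on the interval below $N_j$, by a finite sum $\sum b_\omega e^{\mathrm i\omega\tau}$ with frequencies not used before.

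For each such $\omega\in\Lambda_i$, put $f_\omega=e^{\mathrm i\omega\tau}\eta(\tau)\beta(\ell)$. Here $\eta$ is a test function with integral one, chosen so that $f_\omega$ is supported in $P_i$; this is possible because $\sup_{P_i}\ell=0$. Then $B_\omega f_\omega=e^{\mathrm i\omega\tau}\beta(\ell)$. Let $c_\omega$ be $R$ times the $j$-th unit vector. As $R\to\infty$, the vector
\[
R^{-1}\sum b_\omega(A_\omega f_\omega,\ c_\omega B_\omega f_\omega)
\]
tends to $\sum b_\omega e^{\mathrm i\omega\tau}\beta(\ell)$ in the summand $L^2(N_j)$. Treating the vectors (b) one after another finishes the proof.
\end{proof}

Let $P_0$ be the interior of $-G$. Its indicator generates $\cL(P_0)$, since combinations of its translates give the indicators of all rectangles in $P_0$. We can now add segments one at a time, using Lemma \ref{absorb} with $r=1$ and $m=0$. This shows that
\begin{equation}\label{concave}
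\rank\cL(P)=1
\end{equation}
whenever $P$ is the region below a concave piecewise linear function with first slope $1$ and last slope $-1$.

We next treat polygonal regions. Let $J$ be a finite union of disjoint bounded open intervals. Let $q$ be continuous and piecewise linear on $J$, with finitely many pieces and with slopes in $(-1,1)$.

A \emph{$\lambda$-edge} is a maximal interval in $J$, possibly a point, on which $q(\tau)-\lambda\tau$ is constant and which contains a local maximum point of this function. An end of the edge is \emph{falling} if it lies in $J$ and is such a local maximum point. The edge is a \emph{peak}, a \emph{shoulder} or \emph{flat} according as two, one or none of its ends are falling. Lengths are measured along the $\tau$-axis.

\begin{Proposition}\label{poly}
Let $r\ge1$, and suppose that for every $\lambda$:
\begin{itemize}
\item[(i)] at most $r$ of the $\lambda$-edges have a falling left end, and at most $r$ have a falling right end;
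\item[(ii)] if $r$ of the $\lambda$-edges are peaks, then no flat $\lambda$-edge is longer than the sum of their lengths.
\end{itemize}
Let $h_0$ be $1$-Lipschitz on $\R$, with $q<h_0$ near $\partial J$. Then the set $U_1=\{\tau\in J,\ h_0<\sigma<q\}$ satisfies $\rank L^2(U_1)\le r$.
\end{Proposition}

\begin{proof}
Let $h_1=\max\{h_0,q\}$ on $J$ and $h_1=h_0$ elsewhere. This function is $1$-Lipschitz. Consider the $1$-Lipschitz functions $\chi$ with $h_0\le\chi\le h_1$ such that
\begin{equation}\label{gen}
L^2(\{h_0<\sigma<\chi\})\subseteq[F]\quad\text{for generic }F\in L^2(U_1)^r .
\end{equation}
This class contains $h_0$ and is closed under countable suprema. So it has a largest member $\chi$. We assume $\chi\ne h_1$ and derive a contradiction.

\emph{Step 1: sliding.} The function
\[
\mu(u)=\sup_\tau\big(h_1(\tau)-\chi(\tau-u)\big)
\]
is Lipschitz, and $\mu(0)>0$. Choose a point $u$ of differentiability with $\mu(u)>|u|$, and put $\lambda=\mu'(u)$. Where $h_1=h_0$, the expression under the supremum is at most $|u|$. So the supremum is attained on a non-empty compact set $Z\subset\{h_1>h_0\}$, near which $h_1=q$. For $\tau\in Z$ and small $s$,
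\[
q(\tau+s)-q(\tau)\le\mu(u+s)-\mu(u)=\lambda s+o(s).
\]
Hence $|\lambda|<1$, and every point of $Z$ is a local maximum point of $q-\lambda\tau$. Thus $Z$ is covered by $\lambda$-edges and contains no end which is not falling.

For $0<\delta<\mu(u)-|u|$, put $t=(u,\mu(u)-\delta)\in G$ and
\[
N=\{\chi(\tau-u)+\mu(u)-\delta<\sigma<h_1(\tau)\}.
\]
This is a non-empty upper part of $U_1$. As $\delta\to0$, it shrinks to the graph of $q$ over $Z$.

\emph{Step 2: $\rank L^2(N)\le r$ for small $\delta$.} The set $N$ splits into pieces $N_e$, one near each $\lambda$-edge $e$ which meets $Z$. Comparable points of $N$ are joined by a segment in $N$, so $L^2(N)=\bigoplus_eL^2(N_e)$.

Suppose that $P$ is the region below a concave function which agrees with $q$ near $Z\cap e$. We claim that $N_e$ is an upper part of $P$ for small $\delta$. Let $x\in N_e$ and $x\le y\in P$. The function $\ell=\sigma-\lambda\tau$ is within $o(1)$ of $\sup_P\ell$ at $x$, so $\ell(y-x)=o(1)$. As $|\lambda|<1$, this gives $|y-x|=o(1)$, and therefore $y\in N_e$.

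Let $k$ of these edges be peaks. For each peak, take a region $P_i$ as in \eqref{concave} with a vertex formed by the two slopes adjacent to the peak. Take a segment $I_i$ of slope $\lambda$ with the length of the peak. After a translation, $N_e$ is an upper part of $P_i+I_i$.

If $k=r$, there are no shoulders, by (i). If $k<r$, take $r-k$ further regions $P_i+I_i$ with very long segments. With suitable slopes at the vertex of $P_i$, each of them accommodates one shoulder at the left end of its edge of slope $\lambda$ and one at the right end. The corresponding translates of the sets $N_e$ are disjoint upper parts. By (i), this suffices for all shoulders.

Finally, let $e$ be flat. A translate of $N_e$ is an upper part of $\Pi$. Since $Z\cap e$ is a compact subset of the interior of $e$, the set $N_e$ lies over an interval shorter than $e$. This interval is shorter than $\sum l_i$, by (ii) if $k=r$ and by construction if $k<r$.

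Thus $L^2(N)$ is a quotient of a module of the form in Lemma \ref{absorb}.

\emph{Step 3.} By Step 2 and Lemma \ref{approx}, the restriction to $N$ of a generic $F\in L^2(U_1)^r$ generates $L^2(N)$. By \eqref{gen}, a generic $[F]$ also contains, with each $f$, the function
\[
1_{\{\sigma>\chi\}}S_tf=(1_Nf)(\cdot+t).
\]
Hence a generic $[F]$ contains $L^2(N-t)$. So \eqref{gen} holds for the function $\max\{\chi,\ h_1(\cdot+u)-\mu(u)+\delta\}$. This function is at most $h_1$, and it exceeds $\chi$ on $Z-u$. That contradicts the maximality of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
In view of Proposition \ref{lower}, we assume $r=\kappa(U)<\infty$ and prove that $\rank L^2(U)\le r$. The idea is to round the slopes of $h$.

Put $h_\lambda=h-\lambda\tau$. Call $\lambda$ \emph{regular} if $h_\lambda$ is not constant on any subinterval of $O$. All but countably many $\lambda$ are regular.

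For regular $\lambda$, the function $h_\lambda$ has at most $r$ local maximum points in $O$. Otherwise take $r+1$ of them, $\tau_j^*$. Enclose them in disjoint intervals $[a_j,b_j]\subset O$ on which $h_\lambda\le h_\lambda(\tau_j^*)$, with strict inequality at the ends. Then $\prod(a_j,b_j)\cap\{\sum\tau_j=\sum\tau_j^*\}$ is a lock of order $r+1$, which is impossible. It follows that on each component of $O$, $h_\lambda$ has finitely many local extrema and is strictly monotone between them.

Fix $\ep>0$. Let $J$ be the union of the finitely many components of $O$ which meet $\{h-h_0\ge\ep\}$. Choose regular numbers
\[
\lambda_0<-1<\lambda_1<\dots<\lambda_{p-1}<1<\lambda_p
\]
with small gaps, and choose $\gamma_j\in(\lambda_{j-1},\lambda_j)\cap(-1,1)$. The local extrema of the functions $h_{\lambda_j}$ cut $J$ into finitely many intervals. On each of them there is exactly one $j$ for which $h_{\lambda_{j-1}}$ increases and $h_{\lambda_j}$ decreases. Let $q$ have slope $\gamma_j$ there. Then $|q'-h'|$ is at most the largest gap almost everywhere. So we can arrange that $h-3\ep<q<h-\ep$ on $J$.

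We verify (i). The functions $q-\lambda_j\tau$ and $h_{\lambda_j}$ increase and decrease on the same intervals. If $\gamma_j<\lambda<\gamma_{j+1}$, the $\lambda$-edges are the local maximum points of $h_{\lambda_j}$. If $\lambda=\gamma_j$, each falling left end is a local maximum point of $h_{\lambda_j}$, and each falling right end is one of $h_{\lambda_{j-1}}$. For other $\lambda$ there are no edges. This proves (i).

Suppose that (ii) fails. Then $\lambda=\gamma_j$ for some $j$, and there are peaks $[a_i,b_i]$, $1\le i\le r$, and a flat edge with interior $(a,b)$ such that $b-a>\sum(b_i-a_i)$. Choose $c$ and a small $\eta>0$ such that $\tau_0=c-\sum_{i=1}^r\tau_i$ lies in $(a,b)$ whenever all $\tau_i\in[a_i-\eta,b_i+\eta]$. On $(a,b)$ we have $\lambda_{j-1}\le h'\le\lambda_j$.

Moving $\tau_i$ from $a_i-\eta$ to $a_i$ changes $h(\tau_i)$ by more than $\lambda_j\eta$, and changes $h(\tau_0)$ by at least $-\lambda_j\eta$. So it increases $\bm h$. In the same way, using $\lambda_{j-1}$, moving $\tau_i$ from $b_i+\eta$ to $b_i$ increases $\bm h$. After reordering the coordinates, this parallelepiped is a lock of order $r+1$. This contradiction proves (ii).

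Proposition \ref{poly} now shows that the invariant subspace $L^2(U_1)$ of $L^2(U)$ has rank at most $r$. Since $U_1\supseteq\{h_0<\sigma<h-3\ep\}$ and $\ep$ is arbitrary, Lemma \ref{approx} completes the proof.
\end{proof}

\section{Co-rank of $\Q_{\bm\Phi}$}

For $x\in\D$ put $G_x=\N$, and for $x\in\T$ put $G_x=\R_+$. For $\x\in\overline\D^n$ define
\[
\Omega(\x)=\bigcup_k\prod_{i=1}^n\big[0,\nu_{\vp_{i,k}}(\{x_i\})\big)\ \subseteq\ \prod_{i=1}^nG_{x_i}.
\]
Give this set the product of counting and Lebesgue measures. Then $L^2(\Omega(\x))$ is a module under the translations $f\mapsto f(\cdot+t)$, $t\in\prod G_{x_i}$.

Suppose that $\Omega(\x)$ is bounded and non-empty, and that exactly two coordinates of $\x$ lie on $\T$. For $\bm j\in\N^{n-2}$, let $\Omega_{\bm j}\subseteq\R_+^2$ be the corresponding slice. Let $U_{\bm j}$ be the interior of $\Omega_{\bm j}\setminus\bigcup_i\Omega_{\bm j+\bm e_i}$, where the $\bm e_i$ are the unit vectors. Translate the finitely many non-empty $U_{\bm j}$ so far apart in the $\tau$-direction that points of different ones are incomparable. Their union is a skew set $U(\x)$. For $n=2$ it is just the interior of $\Omega(\x)$.

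\begin{Theorem}\label{B}
Suppose that all $\vp_{i,k}$ have purely atomic singular measures, and that each $\Phi_i$ has a common inner multiple. Then
\[
\corank\Q_{\bm\Phi}=\sup_{\x\in\overline\D^n}\rank L^2(\Omega(\x)).
\]
Moreover, if $\Omega(\x)\ne\emptyset$:
\begin{itemize}
\item[(a)] If $\Omega(\x)$ is a finite union of sets $\prod_i[0,l_i)$, then $\rank L^2(\Omega(\x))$ is the least number of such sets needed. This always applies when at most one $x_i$ lies on $\T$.
\item[(b)] If exactly two $x_i$ lie on $\T$, then $\rank L^2(\Omega(\x))=\kappa(U(\x))$.
\end{itemize}
\end{Theorem}

For Blaschke products only points of $\D^n$ contribute, and (a) gives \cite[Theorem 5.1]{CDS}.

\begin{proof}
Let $\xi_x(z)=(z-x)/(1-\bar xz)$ for $x\in\D$, and $\xi_x(z)=\exp(-(x+z)/(x-z))$ for $x\in\T$. There is a unitary from $H^2(\D)$ onto $L^2(G_x)$ which turns multiplication by $\xi_x^t$ into right translation by $t$. It comes from the Wold decomposition if $x\in\D$, and from the Paley--Wiener theorem if $x\in\T$. It maps $\Q_{\xi_x^l}$ onto $L^2[0,l)$.

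The function $z$ is a power series in $\xi_x$ if $x\in\D$. It equals $x(1-2\int_0^\infty e^{-t}\xi_x^t\,dt)$ if $x\in\T$. So the backward shift and the left translations generate the same weakly closed algebra.

Apply Lemma \ref{loc}, with $\mathcal P_i$ consisting of the atoms of the divisors as singletons. By the preceding remarks, the co-rank of the piece at $\x$ is $\rank L^2(\Omega(\x))$. This proves the first formula. The common multiples also show that $\Omega(\x)$ is bounded.

For (a), the piece at $\x$ is spanned by finitely many boxes $\bigotimes_i\Q_{\xi_{x_i}^{l_i}}$. Lemma \ref{chain} applies, with $\theta_i=\xi_{x_i}$ for $x_i\in\D$ and $\theta_i=\xi_{x_i}^\ep$, $\ep$ small, for $x_i\in\T$. These functions are admissible. If at most one $x_i$ lies on $\T$, then $\Omega(\x)$ has finitely many non-empty slices, each a point or an interval $[0,l)$. So it is a finite union of the required kind.

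For (b), the translations in the discrete directions generate a nilpotent ideal $\mathfrak n$. Put $\E=L^2(\Omega(\x))$. If $[F]+\mathfrak n\E$ is dense, then so is $[F]+\mathfrak n^j\E$ for every $j$, and hence $[F]=\E$. Thus $\E$ has the same rank as
\[
\E/\overline{\mathfrak n\E}\cong\bigoplus_{\bm j}L^2(U_{\bm j})\cong L^2(U(\x)).
\]
Now use Theorem \ref{plane}.
\end{proof}

We turn to arbitrary inner functions. Choose finite measures $\mu_i$ on $\overline\D$ and densities $l_{i,k}$ with $\nu_{\vp_{i,k}}=l_{i,k}\mu_i$. Put $\bm l_k(\x)=(l_{1,k}(x_1),\dots,l_{n,k}(x_n))$. Let $c(\x)$ be the number of distinct maximal elements among those $\bm l_k(\x)$ whose entries are all positive. Let $c(\bm\Phi)$ be the essential supremum of $c(\x)$ with respect to $\mu_1\times\dots\times\mu_n$.

\begin{Theorem}\label{C}
Let $\bm\Phi$ be a finite family, or a monotone family, of arbitrary inner functions. Then
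\[
\min\{c(\bm\Phi),2\}\le\corank\Q_{\bm\Phi}\le c(\bm\Phi).
\]
In particular, $\Q_{\bm\Phi}$ has co-rank one if and only if $c(\bm\Phi)=1$. If, for each $i\ge2$, the singular measures of the $\vp_{i,k}$ are concentrated on countably many Beurling--Carleson sets, then
\[
\corank\Q_{\bm\Phi}=c(\bm\Phi).
\]
\end{Theorem}

For Blaschke products this is \cite[Theorem 5.2]{CDS}.

\begin{proof}
Suppose first that $\bm\Phi$ is finite. For each $i$, partition $\overline\D$ according to the order relations among $0$ and the numbers $l_{i,k}(x)$, and discard the $\mu_i$-null parts. On a cell $X$, the number $c(\x)$ is constant and counts the maximal non-zero boxes of $\Q_X$.

Let $\Q_X\ne\{0\}$. The functions $1$ and $\vp_{i,k}^{X_i}$ form a chain under divisibility. The divisors of their non-constant quotients have positive densities throughout $X_i$. So these quotients have a non-constant greatest common divisor $\theta_i$. Under the last hypothesis, $\theta_i$ is admissible for $i\ge2$. Lemmas \ref{loc} and \ref{chain} give all the assertions.

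Now let $\bm\Phi$ be monotone. Put $\psi_{i,N}=\vp_{i,-N}$ if $\Phi_i$ increases, and $\psi_{i,N}=\vp_{i,N}$ if it decreases. Let $u_N=\prod_i\psi_{i,N}(z_i)$. The operator $M_{u_N}^*$ annihilates the boxes with $|k|\ge N$. Hence $\Q_N=\overline{M_{u_N}^*\Q_{\bm\Phi}}$ is the module of the finite family $\vp_{i,k}/\psi_{i,N}$, $|k|<N$.

The densities of the divisors of the $\psi_{i,N}$ decrease to zero almost everywhere. So the $\Q_N$ increase and span $\Q_{\bm\Phi}$. The corner count of $\Q_N$ at $\x$ is the number of maximal $\bm l_k(\x)$ which strictly exceed these densities in every coordinate. It increases to $c(\x)$. Since $\corank\Q_{\bm\Phi}\ge\corank\Q_N$, the lower bounds follow from the finite case.

For the upper bound, let $1\le r=c(\bm\Phi)<\infty$; the other cases are trivial. Let $F_0\in\Q_{\bm\Phi}^r$ and $g\in\Q_{\bm\Phi}$. Take $N$ large. Restrict the divisors defining $\Q_N$ to sets $K_i$, each the union of a finite subset of $\D$ and a compact null subset of $\T$. By inner regularity, the resulting module $\Q'$ can be made to approximate $F_0$ and $g$. By Lemma \ref{loc} and the finite case, $\Q'$ has a generating $r$-tuple $F$. Choose a polynomial matrix $W$ such that $W(M_{z_1}^*,\dots,M_{z_n}^*)F$ is close to $F_0$.

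By Fatou's theorem there is $p_i$ in the disc algebra with $p_i=1$ on $K_i\cap\T$ and $|p_i|<1$ elsewhere. Let $T_i$ be the restriction to $\Q'$ of the adjoint of multiplication by $z_i(1-p_i(z_i)^j)$. As $j\to\infty$, $T_i$ tends strongly to $M_{z_i}^*|_{\Q'}$. The function $z(1-p_i^j)$ takes finitely many values on $K_i$. So $T_i$ has finite spectrum, by the spectral mapping theorem for compressed shifts and disc algebra functions.

The Banach algebra generated by the $T_i$ therefore has finitely many characters, and $W(T)+\eta I$ is invertible over it for all but finitely many $\eta$. For large $j$ and suitable small $\eta$, the tuple $(W(T)+\eta I)F$ is close to $F_0$ and generates $\Q'$. Lemma \ref{baire} finishes the proof.
\end{proof}

\section{Concluding remarks}

We give three examples with $n=2$. The first two show that counting corners fails outside the range of \cite{CDS} and Theorem \ref{C}.

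\emph{No common multiple.} Take the boxes $\Q_{z^2}\otimes\Q_z$ and $\Q_z\otimes\Q_{z^2}$, together with the one-dimensional boxes at a dense sequence of points of $\D^2$. There are two corners at the origin. But the span is $H^2(\D^2)$, which has co-rank one by Theorem \ref{A}.

\emph{Infinitely many corners.} Let $\xi=\exp(-(1+z)/(1-z))$, and let $\{t_k\}$ enumerate the rationals in $(0,1)$. Put $\vp_{1,k}=\xi^{t_k}$ and $\vp_{2,k}=\xi^{1-t_k}$. Any $N$ of these boxes span a module of co-rank $N$. However, $\Omega(1,1)$ is the triangle $\{x_1+x_2<1\}$, for which $h$ is constant on $O$. So $\kappa=1$, and all the boxes together span a star-cyclic module.

\emph{Dependence on lengths.} Let $h$ have slopes $\frac12,0,-\frac12,0$ on consecutive intervals of lengths $1,a,1,b$, with $a,b>0$. Place its graph so that it joins the two sides of $G$. Take the boxes $\Q_{\xi^s}\otimes\Q_{\xi^t}$, where $(x_1,x_2)=(s,t)$ runs through a countable dense subset of the graph. The $0$-edges are a peak of length $a$ and a flat edge of length $b$. For every other $\lambda$ there is at most one $\lambda$-edge.

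Proposition \ref{poly} with $q=h-\ep$, followed by Lemma \ref{approx}, shows that the co-rank is at most two, and that it is one if $b\le a$. If $b>a$, the proof of Theorem \ref{plane} produces a lock of order two. Hence
\[
\corank\Q_{\bm\Phi}=\begin{cases}1&\text{if }b\le a,\\2&\text{if }b>a.\end{cases}
\]
All these regions are images of the triangle under increasing homeomorphisms of the two axes. So no formula involving only the ordering of the boxes can hold in general.

The following questions remain open. We have not evaluated $\rank L^2(\Omega(\x))$ when three or more coordinates of $\x$ lie on $\T$, except in case (a) of Theorem \ref{B}. We have no formula for general infinite sequences with non-atomic singular measures, or with singular factors and no common multiple. Finally, we do not know whether the Beurling--Carleson hypothesis in Theorem \ref{C} is needed. By the proof, this is the same as asking whether $(\bigotimes_i\Q_{\theta_i})^c$ has rank $c$ for all non-constant inner functions $\theta_i$ and all $c\ge3$.

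\end{document}
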